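\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.05in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\K}{\mathbb K}
\newcommand{\Pc}{\mathcal P}
\newcommand{\Cc}{\mathcal C}
\newcommand{\Dc}{\mathcal D}
\newcommand{\Sc}{\mathcal S}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\ii}{\mathrm i}
\newcommand{\nn}{\mathsf n}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\Gm}{\Gamma}
\newcommand{\gm}{\gamma}
\newcommand{\om}{\omega}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Identities for hypergeometric integrals]
{Identities for Hypergeometric Integrals\\ with Arbitrary Highest Weights}
\author{Claude}
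\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Take two collections of partitions of the same total size. The first gives the highest weights of a hypergeometric integral for $\gl_k$, and the second gives those of an integral for $\gl_n$, in general of another dimension. We prove that the integrals become equal when each is divided by the product of $\Gm(1-h/\kappa)$ over the hook lengths $h$ of its partitions. The integration cycles are matched by the quantum $(\gl_k,\gl_n)$ duality. The skew duality gives a second identity, which exchanges $\kappa$ and $-\kappa$. For $k=n=2$ and one-row partitions, the first identity is a theorem of Tarasov and Varchenko.
\end{abstract}

\maketitle

\section{Introduction}

Fix positive integers $k,n$, a sign $\eps=\pm1$, and a nonzero complex parameter $\kappa$. Put
\[
g=-1/\kappa,\qquad q^x=e^{\pi\ii gx},\qquad [x]=\frac{\sin\pi gx}{\sin\pi g},\qquad \K=\C(q^{1/2}).
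\]
Take $l\in\Z_{\ge0}^k$ and $m\in\Z_{\ge0}^n$ with equal sums. Cut $\{1,\dots,n\}$ into consecutive intervals, the \emph{column blocks}, numbered by $A=1,\dots,r$, of sizes $n_A$. Cut $\{1,\dots,k\}$ into \emph{row blocks}, numbered by $R=1,\dots,r'$. We require that the restrictions $\nu^A$ of $m$ to the column blocks and the restrictions $\mu^R$ of $l$ to the row blocks be partitions. Blocks of size one are always allowed. For a sequence $\nu$ write $|\nu|=\sum\nu_j$ and $\nn(\nu)=\sum(j-1)\nu_j$.

Let $\Pc$ be the algebra of polynomials in $X_{ia}$, $1\le i\le k$, $1\le a\le n$. The variables commute if $\eps=1$ and anticommute if $\eps=-1$. Monomials are denoted by $X^D$, $D=(d_{ia})$, and $d_{ia}$ also denotes the operator of degree in $X_{ia}$. The monomials with row sums $l$ and column sums $m$ span a subspace $\Pc[l,m]$. The Lie algebra $\gl_k$ acts by $e_{ij}=\sum_aX_{ia}\partial_{ja}$. Its simple roots are denoted by $\alpha_i$, and $f_i=e_{i+1,i}$. The quantum group $U_q(\gl_k)$ acts on $\Pc\otimes\K$ by
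\begin{equation}\label{EF}
\begin{aligned}
E_i&=\sum_aK_{i1}^{-1}\cdots K_{i,a-1}^{-1}\;X_{ia}\partial^q_{i+1,a}\;K_{i,a+1}\cdots K_{in},\\
F_i&=\sum_aK_{i1}^{-1}\cdots K_{i,a-1}^{-1}\;X_{i+1,a}\partial^q_{ia}\;K_{i,a+1}\cdots K_{in}.
\end{aligned}
\end{equation}
Here $K_{ia}=q^{(d_{ia}-d_{i+1,a})/2}$, and $\partial^q_{ia}$ acts on a monomial as $\partial_{ia}$ does, with the factor $d_{ia}$ replaced by $[d_{ia}]$.

Put $\La_A=\nu^A$ if $\eps=1$, and let $\La_A$ be the transposed partition if $\eps=-1$. We assume that $\La_A$ has at most $k$ nonzero parts. We attach to the block $A=\{a_1<\dots<a_p\}$ two highest weight vectors $v_A$, $v_A^q$ of weight $\La_A$. Both are polynomials in the columns of $A$, with column sums $\nu^A$.
\begin{itemize}
\item If $\eps=1$, then $v_A$ is annihilated by all $e_{i,i+1}$, and $v_A^q$ by all $E_i$. The monomial $\prod_jX_{j,a_j}^{m_{a_j}}$ has coefficient $1$ in $v_A$ and coefficient $q^{\nn(\nu^A)/2}$ in $v_A^q$. These conditions determine the vectors, see Section~\ref{s:howe}.
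\item If $\eps=-1$, then $v_A=v_A^q=\prod_{a\in A}X_{1a}X_{2a}\cdots X_{m_a,a}$.
\end{itemize}
The vector $v_A$ generates the irreducible $\gl_k$-module $V_A$ of highest weight $\La_A$. Multiplication embeds $V_1\otimes\dots\otimes V_r$ in $\Pc$.

Let $W=(W_1,\dots,W_r)$ be a tuple of words in the letters $F_1,\dots,F_{k-1}$. Its \emph{symbol} is
\[
\langle W\rangle=(W_1v_1^q)\cdots(W_rv_r^q).
\]
We consider only the tuples for which this expression has weight $l$. They have
\[
N=\nn(l)-\sum_A\nn(\La_A)
\]
letters. A \emph{cycle} $\gm$ is a $\K$-linear combination of such tuples. Its symbol $\langle\gm\rangle\in\Pc[l,m]\otimes\K$ is defined by linearity.

Put $\Cc_p=\{z\in\C^p\mid\Re z_1>\dots>\Re z_p\}$. Let $z\in\Cc_r$, $\la\in\Cc_k$, and $\zeta_A=-\ii z_A$. A tuple $W$ defines an $N$-dimensional contour as follows. Each letter $F_i$ of $W_A$ gives a variable $t_u$ of \emph{colour} $c(u)=i$, attached to $A$. This variable runs counterclockwise along the boundary of a thin neighbourhood of the ray $\zeta_A+\R_{\ge0}$. The radii of the neighbourhoods increase as the word is read from right to left.

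The \emph{points} $\zeta_A$ and the \emph{variables} $t_u$ are together called \emph{particles}. A particle $x$ has a weight $\beta_x$, equal to $\La_A$ for $\zeta_A$ and to $-\alpha_{c(u)}$ for $t_u$. Order the particles first by their blocks, and within a block from the point outwards. The master function is
\begin{equation}\label{master}
\Phi=\exp\Bigl(\sum_x(\la,\beta_x)\,x\Bigr)\prod_{x\prec y}\ell(x,y)^{-g(\beta_x,\beta_y)} .
\end{equation}
Here $\ell(x,y)=x-y$ if $x,y$ belong to the same block, and $\ell(x,y)=\ii(x-y)$ otherwise. On the contour, $\ell(x,y)$ is never negative, and all powers are principal. The weight function is
\begin{equation}\label{weight}
\om=\sum\ \bigotimes_{A=1}^r\
\frac{f_{c(u_1)}\cdots f_{c(u_p)}\,v_A}{(t_{u_1}-t_{u_2})\cdots(t_{u_{p-1}}-t_{u_p})(t_{u_p}-\zeta_A)}\,.
\end{equation}
The sum is over all distributions of $1,\dots,N$ into $r$ ordered, possibly empty lists, and $(u_1,\dots,u_p)$ stands for the $A$-th list. Define the $\Pc[l,m]$-valued functions
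\begin{equation}\label{integral}
J_\gm=\Bigl(\frac{\Gm(1-g)}{2\pi\ii}\Bigr)^{N}\int_\gm\Phi\,\om\,dt_1\cdots dt_N,
\qquad
I_\gm(z,\la)=\prod_{A<B}(z_A-z_B)^{-\eps g\,n_A|\nu^B|}\,J_\gm .
\end{equation}
The integral over each tuple converges absolutely and is entire in $g$.

The \emph{dual} objects are marked by a prime. They are obtained by exchanging rows with columns, $l$ with $m$, and $z$ with $\la$, and by replacing $g$ with $\eps g$. We make the dual assumption on the $\mu^R$. This gives operators $e'_{ab},E'_a,F'_a$ on the same space, dual cycles $\gm'$ with their symbols, and $\gl_n$ integrals $I'_{\gm'}(\la,z)$ of dimension $N'=\nn(m)-\sum_R\nn(\La'_R)$, where $\la\in\Cc_{r'}$, $z\in\Cc_n$.

Let $\Sc\subset\Pc[l,m]\otimes\K$ be the common kernel of the $E_i$ with $i,i+1$ in one row block and the $E'_a$ with $a,a+1$ in one column block. We regard elements of $\Cc_r$ and $\Cc_{r'}$ also as vectors in $\C^n$ and $\C^k$ that are constant on the blocks. For a partition $\nu$ with hook lengths $h(\square)$ put
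\[
G(\nu)=\prod_{\square\in\nu}\Gm\bigl(1+g\,h(\square)\bigr)\quad\text{if }\eps=1,
\qquad G(\nu)=1\quad\text{if }\eps=-1 .
\]

\begin{theorem}\label{main}
Every $v\in\Sc$ is the symbol of a cycle $\gm$ and of a dual cycle $\gm'$. For any such pair, the functions $I_\gm$ and $I'_{\gm'}$ continue holomorphically in their second arguments to all $z\in\Cc_r$, $\la\in\Cc_{r'}$, and
\begin{equation}\label{identity}
\frac{I_\gm(z,\la)}{G(\nu^1)\cdots G(\nu^r)}
=\frac{I'_{\gm'}(\la,z)}{G(\mu^1)\cdots G(\mu^{r'})}
\end{equation}
as meromorphic functions of $g$. Both sides are nonzero if $v\ne0$.
\end{theorem}

Formula \eqref{identity} equates integrals of dimensions $N$ and $N'$. The modules $V_A$ are arbitrary irreducible polynomial $\gl_k$-modules. If all row blocks have size one, the left side is a hypergeometric solution of the KZ and dynamical equations from \cite{FMTV}, in an arbitrary weight subspace. If there is one row block and $\la=0$, it is a Schechtman--Varchenko solution of the ordinary KZ equations \cite{SV}.

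No genericity of $\kappa$ is needed. After rescaling $v$, we can take cycles whose coefficients are Laurent polynomials in $q^{1/2}$. Then \eqref{identity}, divided by $\Gm(1-g)^N\Gm(1-\eps g)^{N'}$, is an identity of entire functions of $g$. For $\eps=1$ the numbers $m_1,l_1$ may also be complex, see Theorem~\ref{complex}.

Tarasov and Varchenko \cite{TV3} proved the identity for $k=n=2$, $\eps=1$ and blocks of size one, with complex $m_1,l_1$. A difference analogue for $k=n=2$ is given in \cite{TV4}. An extension to all $k,n$ was anticipated in \cite{TV3} and \cite{T}, but we know of no published proof. That extension concerns symmetric powers only, and it is Corollary~\ref{scalar} below. The duality of the differential equations is due to Toledano Laredo \cite{TL} and Tarasov and Varchenko \cite{TV1} for $\eps=1$, and to Tarasov and Uvarov \cite{TU1} for $\eps=-1$. The dualities for spaces of quasi-exponentials in \cite{MTV,TU2} are quasiclassical counterparts of Theorem~\ref{main}.

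For blocks of size one we follow the plan of \cite{TV3} and compare two solutions of one system at infinity. Larger blocks require another argument. A collision of points in one integral fuses symmetric or exterior powers into a general irreducible module. In the dual integral, the same limit only specializes the exponential factor. We show that the common solution is holomorphic where both kinds of collisions occur, and compute its value there in two ways. The resulting identity determines its own constants.

The description of loops by quantum group generators goes back to \cite{FW,V}. For $\mathfrak{sl}_2$, integrals over real chambers and their collision limits are treated in this language in \cite{KP}. The count of exponents in Lemma~\ref{bound} is of the kind used for square integrability in \cite{L,BM}. Lemma~\ref{one} is a version of the exponential Selberg integrals of type $A$, cf.\ \cite{TV2,W}.

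Section~2 derives Theorem~\ref{main} from several lemmas. Section~3 contains the required facts about the duality. The analytic lemmas are proved in Section~4. Section~5 treats complex weights and special cases.

\section{Proof of Theorem \ref{main}}

All identities below are between meromorphic functions of $g$. So it suffices to prove each of them for generic $g$, or for small positive $g$. Every statement about $I_\gm$ has a dual statement with the same proof.

\begin{lemma}\label{hol}
The function $I_\gm$ depends only on the symbol $\langle\gm\rangle$. Suppose that $E_i\langle\gm\rangle=0$ whenever $i,i+1$ lie in one row block, and let $\la^0\in\Cc_{r'}$. Then $I_\gm$ continues holomorphically to $\Cc_r\times\Dc$, where $\Dc\subset\C^k$ is a polydisc centred at $\la^0$ and independent of $g$. It stays holomorphic in $\la\in\Dc$ under continuation in $z$ off the diagonals. The continuation creates no new poles in $g$.
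\end{lemma}

The proof is in Section~\ref{s:hol}. Call a cycle \emph{fine} if it is taken for the division into blocks of size one. Every monomial is proportional to the symbol of a fine tuple. So for any $v\in\Pc[l,m]\otimes\K$ we can choose fine cycles $\gm,\gm'$ with symbol $v$ and put
\[
U_v(z,\la)=\frac{I_\gm(z,\la)}{\prod_aG(m_a)},\qquad
U'_v(z,\la)=\frac{I'_{\gm'}(\la,z)}{\prod_iG(l_i)},\qquad (z,\la)\in\Cc_n\times\Cc_k .
\]
An integer is regarded here as a one-row partition.

\begin{lemma}\label{eq}
The functions $U_v$ and $U'_v$ solve the system
\begin{equation}\label{system}
dU=\Bigl(-\ii\sum_{i,a}d_{ia}\,d(\la_iz_a)
-\eps g\sum_{a<b}e'_{ba}e'_{ab}\,d\log(z_a-z_b)
-g\sum_{i<j}e_{ji}e_{ij}\,d\log(\la_i-\la_j)\Bigr)U .
\end{equation}
The operator $\chi=\eps g\sum_{a<b}e'_{ba}e'_{ab}-g\sum_{i<j}e_{ji}e_{ij}$ is a scalar on $\Pc[l,m]$.
\end{lemma}

The proof is in Section~\ref{s:eq}. Set
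\[
\phi_D=\prod_{i,a}\frac{e^{-\ii d_{ia}\la_iz_a}}{G(d_{ia})}
\prod_{a<b}(z_a-z_b)^{-\eps g\sum_id_{ib}(1+\eps d_{ia})}
\prod_{i<j}(\la_i-\la_j)^{-g\sum_ad_{ja}(1+\eps d_{ia})}.
\]
This function coincides with its dual.

\begin{lemma}\label{one}
If $n=1$, then $U_{X^D}=\phi_D\,X^D$.
\end{lemma}

The proof is in Section~\ref{s:one}.

\begin{lemma}\label{as}
Let $z\in\Cc_n$ and $\la\in\Cc_k$ be real, and let $\rho\to\infty$ with $|\arg\rho|\le\pi/4$. Then both $U_{X^D}(\rho z,\la)$ and $U'_{X^D}(\rho z,\la)$ have the form $\phi_D(\rho z,\la)\bigl(X^D+o(1)\bigr)$.
\end{lemma}

\begin{proof}
Represent $X^D$ by a multiple of one fine tuple. Write each variable attached to $\zeta_a$ as $\zeta_a+\tau_u$, with $\tau_u$ on a fixed loop. Suppose that $x$ and $y$ belong to columns $a<b$. Then $\ell(x,y)/(\rho z_a-\rho z_b)$ tends to $1$. For large $\rho$, its modulus lies between a positive constant and a constant multiple of $1+\sum|\tau_u|$. The terms of $\om$ containing such a difference tend to zero. The other terms add up to the product of $n$ one-point weight functions.

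By dominated convergence, the leading term of $J_\gm$ is the product of $n$ one-point integrals and the factors $(\rho z_a-\rho z_b)^{-g\sum_id_{ia}d_{ib}}$. Lemma~\ref{one} now gives the claim for $U$. Dually,
\[
U'_{X^D}(z,\rho\la)=\phi_D(z,\rho\la)\bigl(X^D+o(1)\bigr).
\]
By \eqref{system}, the operator $\sum\la_i\partial_{\la_i}-\sum z_a\partial_{z_a}$ multiplies every solution by $\chi$. Hence $U'_{X^D}(z,\rho\la)=\rho^\chi U'_{X^D}(\rho z,\la)$. The function $\phi_D$ obeys the same rule, because its exponents are the diagonal entries of the residues in \eqref{system}. This gives the claim for $U'$.
\end{proof}

\begin{corollary}\label{fine}
$U_v=U'_v$ for all $v$.
\end{corollary}

\begin{proof}
By Lemmas \ref{eq} and \ref{as}, the $U_{X^D}$ form a basis of solutions of \eqref{system}. Write $U'_{X^D}=\sum_{\tilde D}c_{\tilde D}U_{X^{\tilde D}}$ with coefficients independent of $z,\la$. Lemma~\ref{as} gives
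\[
c_{\tilde D}\,\phi_{\tilde D}(\rho z,\la)/\phi_D(\rho z,\la)\to\delta_{D,\tilde D}.
\]
Thus $c_D=1$. For $\tilde D\ne D$, choose real $z,\la$ with $\sum(\tilde d_{ia}-d_{ia})\la_iz_a\ne0$. Then $\phi_{\tilde D}/\phi_D$ grows exponentially on one of the rays $\arg\rho=\pm\pi/4$, so $c_{\tilde D}=0$.
\end{proof}

Now return to arbitrary blocks. The symbol $v$ of any cycle is annihilated by the $E'_a$ with $a,a+1$ in one column block, see Lemma~\ref{symbols}. By the dual of Lemma~\ref{hol}, the function $U_v=U'_v$ is therefore holomorphic near $\Cc_r\times\Cc_k\subset\C^n\times\C^k$.

\begin{lemma}\label{fusion}
There are meromorphic functions $C(\nu)$ of $g$, depending only on $\eps$ and the nonzero parts of $\nu$, such that for every cycle $\gm$
\[
U_{\langle\gm\rangle}(z,\la)=C(\nu^1)\cdots C(\nu^r)\,I_\gm(z,\la),\qquad z\in\Cc_r,\quad\la\in\Cc_k .
\]
If $\eps=-1$, or if $\nu$ has at most one row, then $C(\nu)=1/G(\nu)$.
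\end{lemma}

The proof is in Section~\ref{s:fusion}.

\begin{proof}[Proof of Theorem \ref{main}]
The cycles exist by Lemma~\ref{symbols}, and the continuations exist by Lemma~\ref{hol}. Fix $z^0\in\Cc_r$ and $\la^0\in\Cc_{r'}$. Take small polydiscs $\Dc'\subset\C^n$, $\Dc\subset\C^k$ centred at these points. Denote by $\Dc'_*$, $\Dc_*$ the complements of the diagonals in them.

As a solution of \eqref{system}, $U_v$ is a multivalued holomorphic function on $\Dc'_*\times\Dc_*$. Apply Lemma~\ref{hol} to $U_v$ and its dual to $U'_v=U_v$. We find that $U_v$ has no monodromy in either factor, and that it extends to
\[
(\Dc'_*\times\Dc)\cup(\Dc'\times\Dc_*).
\]
The complement of this set has codimension at least two. Hence $U_v$ is holomorphic on $\Dc'\times\Dc$. Compute $U_v(z^0,\la^0)$ by restricting first to $z=z^0$, and also by restricting first to $\la=\la^0$. Lemma~\ref{fusion} and its dual give
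\begin{equation}\label{withC}
\prod_AC(\nu^A)\;I_\gm(z^0,\la^0)=U_v(z^0,\la^0)=\prod_RC(\mu^R)\;I'_{\gm'}(\la^0,z^0).
\end{equation}
In Section~\ref{s:hook} we deduce from a special case of \eqref{withC} that $C(\nu)=1/G(\nu)$ for all $\nu$. This proves \eqref{identity}.

If $v\ne0$, then $U_v\ne0$ by Lemma~\ref{as}. Take a generic line through $(z^0,\la^0)$, with coordinate $\eta$. On it, \eqref{system} reads $\eta\,dU/d\eta=(gM+O(\eta))U$, where the matrix $M$ does not depend on $g$. The order of $U_v$ at $\eta=0$ is an eigenvalue of $gM$. For small $g$ it must be zero, so $U_v(z^0,\la^0)\ne0$.
\end{proof}

\section{The $(\gl_k,\gl_n)$ duality}

\subsection{The classical and quantum dualities}\label{s:howe}
Denote by $L_\nu$ the irreducible module of highest weight $\nu$.

\begin{theorem}[\cite{H}; for quantum groups see \cite{TL,Z,CKM}]\label{howe}
The actions of $\gl_k$ and $\gl_n$ on $\Pc$ commute. One has $\Pc=\bigoplus L_\nu\otimes L_\nu$ if $\eps=1$, and $\Pc=\bigoplus L_{\nu^t}\otimes L_\nu$ if $\eps=-1$. The sums are over the partitions for which both factors are defined. The same holds for the actions of $U_q(\gl_k)$ and $U_{q^\eps}(\gl_n)$ on $\Pc\otimes\K$.
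\end{theorem}

Since conventions vary, we indicate how to check the quantum statement for \eqref{EF}. These formulas give the tensor product of the standard one-column modules, for the coproduct
\begin{equation}\label{coproduct}
Y\mapsto Y\otimes K_i+K_i^{-1}\otimes Y,\qquad Y=E_i,F_i,\qquad K_i=q^{(e_{ii}-e_{i+1,i+1})/2}.
\end{equation}
The summands of $E_i,F_i$ in columns other than $a,a+1$ commute with $E'_a,F'_a$, and dually. So commutativity reduces to $k=n=2$. There it is a direct computation, which for $\eps=1$ uses $[x+1]-q^{\pm1}[x]=q^{\mp x}$. The decomposition then follows from the classical one by comparing characters.

Apply Theorem~\ref{howe} to the columns of a block $A$. The highest weight vectors of weight $\La_A$ with column sums $\nu^A$ form a line. For $\eps=1$, a nonzero vector on this line contains the monomial used for the normalization. Indeed, a singular vector in a tensor product with irreducible first factor has a nonzero component along the highest vector of that factor. Here this component is a singular vector of the same kind in the remaining rows and columns, and induction applies. So $v_A$ and $v_A^q$ are well defined.

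\begin{lemma}\label{symbols}
The symbols of cycles are exactly the vectors of $\Pc[l,m]\otimes\K$ annihilated by all $E'_a$ with $a,a+1$ in one column block.
\end{lemma}

\begin{proof}
Consider the polynomials in the columns of $A$ with column sums $\nu^A$. By Theorem~\ref{howe}, those annihilated by the $E'_a$ of this block form the irreducible module generated by $v_A^q$. It is spanned by the vectors $W_Av_A^q$. Now take the tensor product over $A$.
\end{proof}

\subsection{The KZ and dynamical equations}\label{s:eq}
Let $\Omega=\sum_{i,j}e_{ij}\otimes e_{ji}$, and identify $\la$ with $\sum\la_ie_{ii}$. Superscripts indicate tensor factors.

\begin{theorem}[{\cite[Theorems 3.1 and 3.2]{FMTV}}]\label{fmtv}
For any highest weight modules $V_A$, the integral $J$ of $\Phi\,\om$ over a horizontal family of cycles satisfies
\[
dJ=\Bigl(\sum_Ad\bigl(\zeta_A\la^{(A)}\bigr)-g\sum_{A<B}\Omega^{(A,B)}\,d\log(z_A-z_B)
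-g\sum_{i<j}e_{ji}e_{ij}\,d\log(\la_i-\la_j)\Bigr)J .
\]
\end{theorem}

The equations in $z$ are the KZ equations, and those in $\la$ are the dynamical equations. The dynamical parameter of \cite{FMTV} is $\kappa\la$. The theorem is stated there for simple Lie algebras; the centre of $\gl_k$ contributes matching scalar terms to $\Phi$ and to the equations. It applies to $J_\gm$, since the integrand decays exponentially at the ends of the loops.

\begin{proof}[Proof of Lemma \ref{eq}]
As in \cite{TL,TV1,TU1}, reordering the factors in $\sum_{i,j}X_{jb}\partial_{ja}X_{ia}\partial_{ib}$ gives
\[
\Omega^{(a,b)}=\eps\,(e'_{ba}e'_{ab}-m_b).
\]
Together with Theorem~\ref{fmtv} and the prefactor in \eqref{integral}, this shows that $U_v$ solves \eqref{system}. The system coincides with its dual, so $U'_v$ solves it too. On $\Pc[l,m]$ the Casimir operator $\sum_{i,j}e_{ji}e_{ij}$ differs by scalars from both $2\sum_{i<j}e_{ji}e_{ij}$ and $2\sum_{a<b}\Omega^{(a,b)}$. Hence $\chi$ is a scalar.
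\end{proof}

\section{Hypergeometric solutions as real integrals}

\subsection{Collisions of particles}
Formula \eqref{weight} makes sense when the variables carry arbitrary elements $Y_u\in\gl_k$ in place of $f_{c(u)}$, and the points carry arbitrary vectors in place of $v_A$. As a function of $t_u$, it has simple poles and vanishes at infinity. Taking residues, we get
\begin{equation}\label{ward}
\om=\sum_A\frac{\om_{u\to A}}{t_u-\zeta_A}+\sum_{u'\ne u}\frac{\om_{u\to u'}}{t_u-t_{u'}} .
\end{equation}
In $\om_{u\to A}$, the variable $t_u$ is deleted and $v_A$ is replaced by $Y_uv_A$. In $\om_{u\to u'}$, it is deleted and $Y_{u'}$ is replaced by $[Y_u,Y_{u'}]$.

\begin{lemma}\label{cluster}
Divide the particles into clusters, and put $x=x_Q+w\xi_x$ for $x$ in a cluster $Q$. Assume that the $x_Q$ are distinct and that the $\xi_x$ are distinct within each cluster. Let $j$ be the number of variables minus the number of clusters without points. Then, as $w\to0$, the function $w^j\om$ tends to a weight function with one particle at each $x_Q$, as follows.
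\begin{itemize}
\item A cluster without points becomes a variable. It carries a linear combination of iterated commutators of all the $Y_u$ of the cluster.
\item A cluster with points becomes a point. It carries the weight function of that cluster alone, evaluated at the $\xi_x$.
\end{itemize}
\end{lemma}

\begin{proof}
If $j=0$, only points collide. By \eqref{ward}, the limit is the weight function for the tensor products of their modules. If $j>0$, apply \eqref{ward} to a variable that is not alone in its cluster. By induction, all numerators are $O(w^{1-j})$. So only the terms whose denominators lie inside the cluster contribute to the limit. For a cluster without points they give commutators. For a cluster with points they reproduce \eqref{ward} for that cluster alone.
\end{proof}

The next estimate justifies all the limits taken below. Let $S$ be a set of particles consisting of $s$ variables and at least one point. Put $x=\zeta+\eta\xi_x$ for $x\in S$, where $\zeta$ is fixed and $0<\eta\le1$. Let the $\xi_x$ of the points range over a compact set of tuples with distinct entries. Suppose that $|x-y|\ge\delta>0$ for all pairs not contained in $S$. Put $\Xi=1+\sum_{x\in S}|\xi_x|+\sum_{y\notin S}|y|$.

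\begin{lemma}\label{bound}
For every sufficiently small $g>0$ there are constants $c,M$, independent of $\eta$, such that
\[
\eta^s\,\|\om\|\prod_{\{x,y\}\subset S}|\xi_x-\xi_y|^{-g(\beta_x,\beta_y)}
\le c\;\Xi^M\sum_T\prod_{\{x,y\}\in T}|\xi_x-\xi_y|^{g-1}.
\]
The sum is over the forests $T$ on $S$ with exactly one point in each component.
\end{lemma}

\begin{proof}
For a given configuration, choose $T$ of minimal total length. Let $b_1,\dots,b_s$ be the differences $\xi_x-\xi_y$ along its edges, with $|b_1|\le\dots\le|b_s|$. Introduce coordinates $w_j$ by $b_j=w_jw_{j+1}\cdots w_s$. Thus $|w_j|\le1$ for $j<s$.

Suppose that $x,y$ lie in one component, and let $j$ be the largest index of an edge on the path between them. Minimality gives $|\xi_x-\xi_y|\ge|b_j|$. So $\xi_x-\xi_y=b_ju_{xy}$, where $u_{xy}$ is a polynomial in the $w$'s and $1\le|u_{xy}|\le s$. If $x,y$ lie in different components, then no edge on the paths from $x$ and $y$ to their points is longer than $|\xi_x-\xi_y|$. Hence $|\xi_x-\xi_y|$ is bounded below.

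Let $P$ be the product of all $u_{xy}$, all differences $\xi_x-\xi_y$ between components, and all $x-y$ with $\{x,y\}\not\subset S$. Then $|P|$ is bounded below. Moreover, $P\eta^s\om$ is a Laurent polynomial in the $w$'s, whose coefficients are polynomials in $\eta$ and the remaining coordinates.

As $w_j\to0$, the components of the forest with edges $b_1,\dots,b_j$ shrink. Call such a component \emph{good} in two cases: it has no point and its total weight $\beta$ is a root, or it contains $\zeta_A$ and $\beta$ is a weight of $V_A$. By Lemma~\ref{cluster}, the order of $P\eta^s\om$ in $w_j$ is at least $-j$. It is at least $1-j$ unless all the components are good.

Up to a factor bounded by $c\,\Xi^M$, the product on the left side of the lemma is $\prod_j|w_j|^{gp_j}$. Here $p_j=-\sum(\beta_x,\beta_y)$, summed over the pairs inside these components. A good component with $e$ edges contributes to $p_j$ the number $e$ if it has no point, and the number
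\[
e+\tfrac12\bigl((\La_A,\La_A)-(\beta,\beta)\bigr)\ge e
\]
if it contains $\zeta_A$. So if all components are good, the total exponent of $|w_j|$ is at least $gp_j-j\ge j(g-1)$. Otherwise it is at least $gp_j+1-j$, which exceeds $j(g-1)$ for small $g$. Since $\prod_j|w_j|^j=\prod_j|b_j|$, the lemma follows.
\end{proof}

After multiplication by an exponentially decaying factor, the majorant is integrable over products of horizontal half-lines. To see this, integrate successively from the leaves of $T$.

\subsection{The real form of the integrals}\label{s:real}
Let $\zeta_1>\dots>\zeta_r$ be real. Then $z$ lies on the boundary of $\Cc_r$, and $J_\gm$ extends there by the KZ equations. Let $v=\langle\gm\rangle$. For a configuration of distinct real particles, define a number $\psi_v$ by reading the particles from right to left, starting with the vector $v$.
\begin{itemize}
\item At a variable of colour $i$, apply $E_i$ to the remaining tensor factors.
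\item At the point $\zeta_A$, take the component $v_A^q\otimes u$ and replace it by $q^{-(\La_A,\operatorname{wt}u)/2}\,u$.
\end{itemize}
In particular, $\psi_v=0$ if some variable lies to the left of $\zeta_r$. Let $\Phi^+$ be the function \eqref{master} with $|x-y|$ in place of $\ell(x,y)$.

\begin{lemma}\label{real}
For small $g>0$ and $\la\in\Cc_k$,
\begin{equation}\label{realform}
J_\gm=\Gm(g)^{-N}\sum\int_{t_1<\dots<t_N}\psi_v\,\Phi^+\om\,dt_1\cdots dt_N .
\end{equation}
The sum is over all sequences of colours with the prescribed multiplicities.
\end{lemma}

\begin{proof}
Keep $\Re\zeta_A$ fixed. Let all $\Im\zeta_A$ and the radii of the loops tend to zero proportionally to a parameter $\theta$. Each loop consists of two half-lines and a semicircle. Apply Lemma~\ref{bound} to the set of all particles. The part of the integral where some variable lies on a semicircle is $O(\theta^g)$. On the half-lines, dominated convergence applies, because $|x-y|^{g-1}\le|\Re(x-y)|^{g-1}$. It remains to collect the phases.

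First take the pairs within one block $A$. Let the outermost variable have colour $i$, and let $\beta$ be the total weight of the particles of this block to its left. The two sides of its loop contribute
\[
q^{(\beta,\alpha_i)}-q^{-(\beta,\alpha_i)}=2\ii\sin(\pi g)\,[(\beta,\alpha_i)].
\]
Compare this with the relation $[E_j,F_i]=\delta_{ij}[e_{ii}-e_{i+1,i+1}]$ and use induction on the length of $W_A$. The sequence of colours $c_1,\dots,c_p$, read from left to right, acquires the factor $(2\ii\sin\pi g)^p$ times the coefficient of $v_A^q$ in $E_{c_1}\cdots E_{c_p}W_Av_A^q$.

Next, a pair $x<y$ from different blocks $A(x)$, $A(y)$ contributes
\begin{equation}\label{phase}
q^{\operatorname{sgn}(A(y)-A(x))\,(\beta_x,\beta_y)/2}.
\end{equation}
Expand $\psi_v$ by \eqref{coproduct}. Its terms correspond to the assignments of the variables to blocks. When $y$ is read, the weight of a remaining tensor factor other than $A(y)$ is the sum of the $\beta_x$ over its particles $x<y$. So the product of \eqref{phase} over $x<y$ equals the product of the factors $K_i^{\pm1}$ if $y$ is a variable. It equals $q^{-(\La_A,\operatorname{wt}u)/2}$ if $y=\zeta_A$. Finally, $2\ii\sin(\pi g)\,\Gm(1-g)/2\pi\ii=1/\Gm(g)$.
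\end{proof}

The same proof applies to a subset $S$ of the particles, while the other particles stay on their contours at a positive distance. The factors of $\Phi$ involving the other particles are then continuous in the limit and grow at most polynomially. We call this operation \emph{flattening} $S$.

\subsection{Proof of Lemma \ref{hol}}\label{s:hol}
By \eqref{realform} and analytic continuation, $J_\gm$ depends only on $v=\langle\gm\rangle$.

Assume the hypothesis on $v$, and let $g>0$ be small. On the support of $\psi_v$, all variables exceed $\zeta_r$. If $t_N>\zeta_1$, then $E_{c(N)}v\ne0$, and so $\Re(\la^0,\alpha_{c(N)})>0$. For $\la$ in a small polydisc $\Dc$ about $\la^0$, the exponential factor is therefore $O(e^{-\delta t_N})$ with $\delta>0$. Hence \eqref{realform} converges and is holomorphic in $\la\in\Dc$. The coefficients of the KZ equations are entire in $\la$, so this property is preserved by continuation in $z$.

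Now let $g$ vary. Continuation by the equations of Theorem~\ref{fmtv} along a path off the diagonals depends holomorphically on $g$. So the absence of monodromy in $\Dc$ persists for all $g$. Choose a torus $|\la_i-\la_i^0|=\delta_i$ in $\Dc$ with distinct small $\delta_i$; it misses the diagonals. Inside this torus, $J_\gm$ equals its Cauchy integral for small $g>0$, and hence for all $g$. The Cauchy integral gives the required continuation on a smaller polydisc. \qed

\subsection{Proof of Lemma \ref{one}}\label{s:one}
Here $m$ is a number and $D$ is the column $l$. By Lemma~\ref{hol} and Theorem~\ref{fmtv},
\begin{equation}\label{onepoint}
J_\gm=H(l)\,e^{-\ii z(\la,l)}\prod_{i<j}(\la_i-\la_j)^{-gl_j(1+\eps l_i)}\,\langle\gm\rangle
\end{equation}
with a constant $H(l)$. We must show that $H(l)=G(m)/\prod_iG(l_i)$. This is clear if $l$ is the highest weight.

Otherwise choose $i$ as follows. For $\eps=1$, let $l_{i+1}$ be the last nonzero entry. For $\eps=-1$, let $l_i=0$ and $l_{i+1}=1$. Put $s=l_{i+1}$, $M=l_i+s$ and $l^0=l+s\alpha_i$. Take a cycle $\gm^0$ with symbol $X^{l^0}$, and let $\gm=F_i^s\gm^0$.

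Set $z=0$. Let $\eta=\la_i-\la_{i+1}\to+0$, with the other consecutive differences fixed. Write the $s$ outer variables as $\tau_u/\eta$, with $\tau_u$ on fixed loops, and flatten the remaining particles. Since $E_iX^{l^0}=0$, their exponential factor decays uniformly in $\eta$, as in Section~\ref{s:hol}. After multiplying all coordinates by $\eta$, we are in the setting of Lemmas \ref{cluster} and \ref{bound}. Dominated convergence gives
\[
\eta^{gs(M-s+1)}J_\gm\ \longrightarrow\ \sigma\,f_i^s\,J_{\gm^0}\big|_{\eta=0}\,,
\]
where
\[
\sigma=\Bigl(\frac{\Gm(1-g)}{2\pi\ii}\Bigr)^{s}\int\prod_ue^{-\tau_u}(-\tau_u)^{gM}\prod_{u<u'}(\tau_u-\tau_{u'})^{-2g}\prod_u\frac{d\tau_u}{\tau_u}\,.
\]
This is the one-point integral for $\gl_2$. By Lemma~\ref{real} and the Laguerre form of Selberg's integral,
\[
\sigma=\Gm(g)^{-s}\prod_{j=1}^s\frac{[j]\,[M-j+1]}{j}\cdot\frac{\Gm(g(M-j+1))\,\Gm(1-gj)}{\Gm(1-g)}\,.
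\]
At $\eta=0$, the factors of \eqref{onepoint} other than the power of $\la_i-\la_{i+1}$ have the same product for $l$ and $l^0$. Hence $H(l)F_i^sX^{l^0}=\sigma H(l^0)f_i^sX^{l^0}$. Using
\begin{equation}\label{reflection}
[j]\,\Gm(1+gj)\,\Gm(1-gj)=j\,\Gm(1+g)\,\Gm(1-g),
\end{equation}
we obtain
\[
\frac{H(l)}{H(l^0)}=\sigma\prod_{j=1}^s\frac{M-j+1}{[M-j+1]}
=\prod_{j=1}^s\frac{\Gm(1+g(M-j+1))}{\Gm(1+gj)}=\frac{G(M)}{G(l_i)\,G(l_{i+1})}\,.
\]
The last equality also holds for $\eps=-1$, since then $M=s=1$. Induction on $\nn(l)$ completes the proof. \qed

\subsection{Proof of Lemma \ref{fusion}}\label{s:fusion}
It suffices to treat one tuple $W$. Fix $z^0\in\Cc_r$, and let $z\in\Cc_n$ be close to it. For each $A$, choose a fine cycle $\gm_A$ on the columns of $A$ with symbol $v_A^q$. Make its loops thin. Surround all of them by the loops of $W_A$, drawn around the fixed ray $\zeta_A^0+\R_{\ge0}$. For a variable $y$ of $W_A$ and any particle $x$ inside its loop, use the principal power of $x-y$ in $\Phi$.

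We claim that this composite contour computes $U_{\langle W\rangle}$. Take the loops of $W_A$ in turn, starting from the innermost. By Cauchy's theorem, each of them splits into a sum of loops around the individual rays $\zeta_a+\R_{\ge0}$, $a\in A$. Suppose that a variable $y$ of colour $i$ has been moved to the ray of column $a$, and that $x$ belongs to another column $b\in A$. Then $(x-y)^{g(\beta_x,\alpha_i)}$ is the factor prescribed by \eqref{master} for fine cycles, multiplied by $q^{-(\beta_x,\alpha_i)/2}$ if $b<a$ and by $q^{(\beta_x,\alpha_i)/2}$ if $b>a$. These are the factors $K_{ib}^{\mp1}$ in \eqref{EF}. So the composite contour is equivalent to a fine cycle with symbol $\langle W\rangle$.

Let $\eps=-1$. Then the $\gm_A$ have no variables. For $a<b$ in one block, the factor $(z_a-z_b)^{-gm_b}$ of $\Phi$ cancels against the prefactor in \eqref{integral}. Setting $z=z^0$ gives $I_W(z^0,\la)$. Thus $C(\nu)=1$.

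Let $\eps=1$, and let $g>0$ be small. We merge the points of one block at a time. Write $\nu=\nu^A$, and put $\zeta_a=\zeta_A^0+\eta\xi_a$ for $a\in A$, with real decreasing $\xi_a$. Flatten the set $S$ of particles of $\gm_A$. Since all $E_i$ annihilate $v_A^q$, the $\nn(\nu)$ variables of $S$ are confined to the segment between the extreme points. Write them also as $\zeta_A^0+\eta\xi_x$. The total weight of $S$ is $\nu$, so
\[
-\sum_{\{x,y\}\subset S}(\beta_x,\beta_y)=\tfrac12\Bigl(\sum_{a\in A}m_a^2+2\,\nn(\nu)-(\nu,\nu)\Bigr)=\nn(\nu).
\]
The resulting power $\eta^{g\nn(\nu)}$ cancels against the prefactor $\prod(z_a-z_b)^{-gm_b}$, taken over $a<b$ in $A$.

By Lemmas \ref{cluster} and \ref{bound}, we can let $\eta\to0$ under the integral sign. In the limit, $S$ is replaced by a single point $\zeta_A^0$ of weight $\nu$. This point carries the vector $u$ given by the real form of $U_{v_A^q}$ for the block $A$ alone, at the points $\xi_a$ and $\la=0$.

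To identify $u$, apply this result to the block $A$ alone, with the empty word and $z^0=0$. It shows that $u=U_{v_A^q}(0,\la)$. A solution of \eqref{system} that is holomorphic at $z=0$ is annihilated there by the residues $e'_{ba}e'_{ab}$. In a finite-dimensional $\mathfrak{sl}_2$-module, this implies $e'_{ab}u=0$ for $a<b$. The row and column sums of $u$ are both $\nu$. By Theorem~\ref{howe}, $u=C(\nu)v_A$ for a scalar $C(\nu)$.

This scalar is meromorphic in $g$ by the dual of Lemma~\ref{hol}. Zero rows and columns do not affect the integral defining $u$. If $\nu$ has at most one row, there are no variables, and $C(\nu)=1/G(\nu)$. After all blocks have been merged, the remaining prefactor is the one in \eqref{integral}, and the remaining integral is $\prod_AC(\nu^A)\,J_W$. \qed

\subsection{The hook formula for $C(\nu)$}\label{s:hook}
Let $\eps=1$. Let $\nu$ have $p$ nonzero parts, and let $\mu$ be obtained by removing a box from its last row. Apply \eqref{withC} with $n=p$ and one column block $\nu$, and with $k=p+1$ and two row blocks $(\mu_1,\dots,\mu_p)$ and $(1)$. Take $z=0$, $\gm=F_p$ and $v=F_pv_1^q$. This vector lies in $\Sc$, since $F_p$ commutes with $E_1,\dots,E_{p-1}$ and with all $E'_a$.

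Put $y=\la_p-\la_{p+1}$. We compare the coefficients of the monomial
\[
X_{11}^{\mu_1}\cdots X_{pp}^{\mu_p}\,X_{p+1,p}.
\]
Its coefficient in $f_pv_1$ is $\nu_p$, and its coefficient in $v$ is $q^{\nn(\nu)/2}[\nu_p]$. The integral $I_\gm$ is one-dimensional. By \eqref{realform}, its coefficient is
\begin{equation}\label{left}
[\nu_p]\,\frac{\Gm(1+g\nu_p)}{\Gm(1+g)}\;y^{-g\nu_p}.
\end{equation}

On the dual side, place the two points at $1$ and $0$. Then $y=\ii$ and $y^{-g\nu_p}=q^{-\nu_p/2}$. Formula \eqref{realform} is valid at $z=0$ by Section~\ref{s:hol}. There is one variable $t_j$ of each colour $j=1,\dots,p-1$. Since all $E'_a$ annihilate $v$, no variable lies to the right of $1$. At the point $1$, the rule for $\psi_v$ produces the vector
\[
q^{-\mu_p/2}\,q^{(\nn(\nu)-\nn(\mu))/2}\,[\nu_p]\,X_{p+1,p}=q^{(p-\nu_p)/2}\,[\nu_p]\,X_{p+1,p}.
\]
So only the chamber $0<t_1<\dots<t_{p-1}<1$ contributes. The prefactor in \eqref{integral} is $y^{-gp}=q^{-p/2}$. With $t_0=0$, the coefficient of our monomial in $I'_{\gm'}$ is therefore
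\[
q^{-\nu_p/2}\,[\nu_p]\,\Gm(g)^{1-p}\int\prod_{j=1}^{p-1}(t_j-t_{j-1})^{g-1}(1-t_j)^{g(\mu_j-\mu_{j+1})}\,dt_j .
\]
Integrate over $t_{p-1},\dots,t_1$ in turn, using the beta integral. The result is
\begin{equation}\label{right}
q^{-\nu_p/2}\,[\nu_p]\prod_{j=1}^{p-1}\frac{\Gm(1+g(h_j-1))}{\Gm(1+gh_j)}\,,\qquad h_j=\nu_j-\nu_p+p-j+1 .
\end{equation}
The $h_j$ are the hook lengths in $\nu$ of the boxes above the removed box. Substitute \eqref{left}, \eqref{right} and $C((1))=1/\Gm(1+g)$ into \eqref{withC}. We get
\[
C(\mu)=C(\nu)\,\Gm(1+g\nu_p)\prod_{j=1}^{p-1}\frac{\Gm(1+gh_j)}{\Gm(1+g(h_j-1))}=C(\nu)\,\frac{G(\nu)}{G(\mu)}\,.
\]
By induction on $|\nu|$, we have $C(\nu)=1/G(\nu)$. This completes the proof of Theorem~\ref{main}.

\section{Remarks on complex weights and special cases}

\subsection{Complex weights}
Let $\eps=1$, and let $s$ be a complex parameter. Replace $m_1,l_1$ by $m_1+s$, $l_1+s$. Replace $\Pc$ by $X_{11}^s\Pc[X_{11}^{-1}]$, and $\K$ by $\C(q^{1/2},q^{s/2})$. For the first column block use the vectors
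\[
X_{11}^s\,v_1\qquad\text{and}\qquad X_{11}^s\,q^{s(d_{11}-m_1)/2}\,v_1^q,
\]
and do the same on the dual side. The operator $X_{11}q^{d_{11}/2}$ commutes with each $E_i$ up to a scalar factor. So for $s\in\Z_{\ge0}$ these are the vectors defined in the Introduction.

The hook lengths in the first row of a partition $(\nu_1,\dots,\nu_p)$ are the numbers $1,\dots,\nu_1+p-1$ other than $\nu_1-\nu_j+j-1$, $j=2,\dots,p$. Hence, for the shifted partitions, $G(\nu^1)/G(\mu^1)$ is a fixed finite product of factors $\Gm(1+g(s+c))^{\pm1}$ and $\Gm(1+gc)^{\pm1}$ with $c\in\Z$. This defines the ratio for complex $s$.

\begin{theorem}\label{complex}
With these conventions Theorem~\ref{main} remains true, and \eqref{identity} is an identity of meromorphic functions of $g$ and $s$.
\end{theorem}

\begin{proof}
A nonzero element of $\C(q^{1/2},q^{s/2})$ stays defined and nonzero when $s$ is specialized to a sufficiently large integer. So ranks of matrices are preserved, and Lemma~\ref{symbols} remains true.

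Remove the common factor $e^{-\ii s\la_1z_1}$ from both integrals, and use $g$ and $\sigma=gs$ as parameters. The contours do not depend on $s$, and the coordinates of $\om$ are polynomials in $\sigma/g$. The exponents in $\Phi$ and the matrix entries of the residues of the differential equations are linear in $(g,\sigma)$. So the integrals and their continuations off the diagonals are meromorphic on the $(g,\sigma)$-plane.

The absence of monodromy, the Cauchy formula of Section~\ref{s:hol}, and then \eqref{identity} each assert that some meromorphic function of $(g,\sigma)$ vanishes. By Theorem~\ref{main}, it vanishes on the lines $\sigma=gs$ for all large integers $s$. Each homogeneous Taylor component of its numerator at the origin then vanishes on infinitely many lines, so it is zero. Nonvanishing of the two sides also follows by specializing $s$.
\end{proof}

\subsection{Symmetric powers}
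Let $\eps=1$, let all blocks have size one, and let $m_1,l_1$ be complex. Call a matrix $D$ with row sums $l$ and column sums $m$ \emph{admissible} if $d_{ia}\in\Z_{\ge0}$ for $(i,a)\ne(1,1)$. Define rational functions $w_D$, independent of $m_1$, by
\[
\om=\sum_Dw_D\,\bigotimes_a\Bigl(\prod_{i>1}\frac{e_{i1}^{d_{ia}}}{d_{ia}!}\Bigr)X_{1a}^{m_a}.
\]
Let $\gm_D$ be the cycle with
\[
W_a=\frac{F_{k-1}^{p_{k-1,a}}\cdots F_1^{p_{1a}}}{[p_{k-1,a}]!\cdots[p_{1a}]!}\,,\qquad p_{ia}=d_{i+1,a}+\dots+d_{ka}.
\]
For admissible $D,\tilde D$ put
\begin{multline*}
I_{D,\tilde D}(z,\la;m,l)=\Bigl(\frac{\Gm(1-g)}{2\pi\ii}\Bigr)^{\nn(l)}\
\prod_{j=0}^{m_1-d_{11}-1}\Gm\bigl(1-g(m_1-j)\bigr)\ \prod_{a>1}\prod_{j=1}^{m_a}\Gm(1-gj)\\
\times\prod_{a<b}(z_a-z_b)^{-gm_b}\int_{\gm_{\tilde D}}\Phi\,w_D\,dt_1\cdots dt_{\nn(l)} .
\end{multline*}

\begin{corollary}\label{scalar}
For all $k,n$ and all admissible $D,\tilde D$,
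\[
I_{D,\tilde D}(z,\la;m,l)=I_{D^t,\tilde D^t}(\la,z;l,m).
\]
\end{corollary}

\begin{proof}
Let $m_1$ be a large integer. The vector multiplying $w_D$ is $X^D\prod m_a!/\prod d_{ia}!$. The symbol of $\gm_{\tilde D}$ is $X^{\tilde D}\prod[m_a]!/\prod[\tilde d_{ia}]!$. So the claim follows from \eqref{identity}, \eqref{reflection} and $|m|=|l|$. It extends to complex $m_1$ as in the proof of Theorem~\ref{complex}.
\end{proof}

For $k=n=2$, take $z_1=\la_1=0$ and $\la_2=-1/\kappa$. Rescale the variables of the dual integral so that its points become $0$ and $\zeta_2$. After cancelling a common factor, we obtain \cite[Theorem~1]{TV3}, with argument $\zeta_2$ and indices $a=d_{22}$, $b=\tilde d_{22}$.

\subsection{Growing dimension and transposition}
For $n=2$ and $m=(m_1,1)$, Corollary~\ref{scalar} expresses $\gl_k$ integrals of arbitrarily large dimension $\nn(l)$ through the one-dimensional loop integrals
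\[
\int e^{-(z_1-z_2)t}\,\prod_{i=1}^k(t+\ii\la_i)^{gl_i}\,\frac{dt}{t+\ii\la_j}\,.
\]
Thus the approach of \cite{TV3} to asymptotics in the dimension is available in every rank.

One can also apply Theorem~\ref{main} with $\eps=-1$, and then apply it with $\eps=1$ to the dual integral. This expresses an integral with parameter $\kappa$ through one with parameter $-\kappa$, with the same $z,\la$ and with all Young diagrams transposed. For vector representations and $\la=0$, the underlying symmetry of the KZ equations is discussed in \cite{FV}.

\end{document}
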